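\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[ruled]{algorithm2e}
\DontPrintSemicolon
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\pP}{\widetilde{\Pr}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Maximum Linear Arrangement without the Triangle Inequality:\\ A $(4/5-\epsilon)$-Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Maximum Linear Arrangement one orders $n$ points on a line so as to maximize the weighted sum of their pairwise distances. Azar and Vainstein gave an approximation scheme for weights that form a metric. For arbitrary nonnegative weights, the best known ratio has been $1/2$ since 2001.

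We give a randomized polynomial-time $(4/5-\epsilon)$-approximation for arbitrary weights. The problem is at least as hard as Max Cut, so under the Unique Games Conjecture no ratio above $0.879$ is possible. Our main tool is a rounding theorem for labels on a line. It turns any positive semidefinite system of pairwise distributions into a true distribution that has exactly the same marginals and retains $4/5$ of every expected distance. The constant does not depend on the number of labels.
\end{abstract}

\section{Introduction}

A basic way to summarize pairwise dissimilarities is to embed the data in a simple space, keeping dissimilar points far apart. The simplest such space is the line, and it leads to the following objective.

\begin{definition}
Let $G=(V,w)$ have $|V|=n$ and a weight $w_{u,v}\ge0$ on each unordered pair. The \textbf{Max Linear Arrangement problem} (Max LA) asks for a bijection $y:V\to[n]$ that maximizes $\sum_{\{u,v\}}w_{u,v}|y_u-y_v|$. We write $OPT(G)$ for the maximum and $W$ for the total weight.
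\end{definition}

Hassin and Rubinstein \cite{HR} and Arkin, Hassin and Sviridenko \cite{AHS} obtained the ratio $1/2$. Azar and Vainstein \cite{AV} showed that the ratio rises to $1-\epsilon$ when $w$ satisfies the triangle inequality. Their algorithm peels layers off a core of small diameter. Sparse graphs, and general weights, need not have such a core. To our knowledge the ratio $1/2$ for general weights has never been improved; see \cite{DN26} for a recent account.

This leaves open how much the triangle inequality is really worth. We show that most of the distance between $1/2$ and $1$ can be covered without it.

\paragraph{Our Results.}
\begin{itemize}
\item For every constant $\epsilon>0$ we give a randomized polynomial-time $(4/5-\epsilon)$-approximation for Max LA with arbitrary nonnegative weights (Theorem \ref{thm:main}).
\item We prove a general rounding theorem for ordered labels (Theorem \ref{thm:round}). It preserves all marginals, loses at most a fifth of each pairwise distance, and keeps weakly correlated vertices weakly correlated.
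\item A standard padding argument shows that Max LA inherits the hardness of Max Cut (Proposition \ref{prop:hard}). Under the Unique Games Conjecture, the approximation threshold therefore lies between $0.8$ and $\alpha_{GW}\approx0.8786$. We do not determine it exactly.
\end{itemize}

\paragraph{Our Techniques.}
The value of an arrangement is the sum of the cuts defined by its prefixes. Each prefix is a cut of prescribed size, and one such cut can be rounded well from a semidefinite program. The difficulty is that the prefixes must be nested. Rounding them separately produces cuts that cross, and uncrossing cuts can only lower their total value.

We round all prefixes at once. Each vertex receives one unit vector, which is turned into one uniform number in $[0,1]$. The vertex is then placed at the corresponding quantile of its own marginal distribution. The prefixes are nested by construction and have the right expected sizes. Two choices make it possible to bound the loss.

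The first is the vector. It concatenates the vectors of all the prefixes, giving less weight to a prefix whose membership is almost decided. Such a prefix is rounded well whatever the vector is, and it should not crowd out the others.

The second is the uniform number. We project the vector to a random plane and take the absolute value of its angle. The probability that a prefix separates two vertices then becomes an integral of a single convex or concave function. This reduces an inequality about two arbitrary distributions on the line to a few inequalities in one variable. None of them needs computer assistance.

\paragraph{Related Work.}
Max LA is NP-hard, by a reduction from Max Cut of Garey, Johnson and Stockmeyer \cite{GJS}. Das and Needleman \cite{DN26} recently proved that it remains so on bipartite graphs. Alemany-Puig et al.\ \cite{AEF} give exact and approximate algorithms for special classes of graphs, and DeVos and Nurse \cite{DVN} study a directed version. The minimization version has a separate literature, based on spreading metrics \cite{CHKR,FL}.

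The closest work in technique is that of Raghavendra and Tan \cite{RT}. They round \emph{two} labels while preserving marginals, with ratio about $0.858$. Under the Unique Games Conjecture that ratio is optimal for Max Cut with a cardinality constraint \cite{AS}. Our rounding theorem can be seen as a version of theirs for any number of ordered labels.

We also borrow three other ideas. Conditioning a hierarchy to remove global correlation is due to \cite{BRS,RT}. Rounding by an angle in a random plane, and the law of the angle between two rounded vectors, come from the work of Goemans and Williamson on Max 3-Cut \cite{GW04}; see also Newman \cite{New}. Reading labels off cumulative distributions is familiar from metric labeling on the line \cite{CKNZ}, where all vertices share one random number. The weighting of the prefixes and the inequalities of Section \ref{sec:analysis} are the new ingredients.

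\section{The Rounding Framework}\label{sec:framework}

\begin{definition}
A \textbf{pairwise system} with $k$ labels gives, for each pair $u\ne v$, a distribution of $(b_u,b_v)$ on $[k]^2$, such that the law of $b_u$ does not depend on $v$. We write $\pE$ for its expectations. For a threshold $t\in[k-1]$, let $I_u(t)$ be the indicator of $b_u\le t$. Let $p_u(t)$ be its mean, and let $c_{u,v}(t)$ be the covariance of $I_u(t)$ and $I_v(t)$. The system is \textbf{positive} if for each $t$ the matrix $(c_{u,v}(t))_{u,v\in V}$ is positive semidefinite.
\end{definition}

Throughout, we put
\[
h(p)=\min\{p,1-p\},\qquad K(p,q)=\frac1{\sqrt{(1-h(p))(1-h(q))}}\in[1,2].
\]

\begin{algorithm}[H]
\caption{Rounding a positive pairwise system ($ROUND$)}
For each $t$, find vectors $a_u(t)$ with $\langle a_u(t),a_v(t)\rangle=c_{u,v}(t)$.\;
Let $z_u$ be the concatenation over $t$ of the vectors $a_u(t)/\sqrt{1-h(p_u(t))}$.\;
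Let $\hat z_u=z_u/\|z_u\|$. If $z_u=0$, let $\hat z_u$ be a unit vector along a new coordinate.\;
Draw independent standard Gaussian vectors $g_1,g_2$.\;
Let $\varphi_u\in(-\pi,\pi]$ be the angle of the point $(\langle g_1,\hat z_u\rangle,\langle g_2,\hat z_u\rangle)$, and let $U_u=|\varphi_u|/\pi$.\;
Give $u$ the least label $b'_u=t$ with $U_u\le p_u(t)$, where $p_u(k)=1$.
\end{algorithm}

\begin{theorem}\label{thm:round}
For every $k$ and every positive pairwise system, the labels $b'$ returned by $ROUND$ satisfy the following, for all $u,v\in V$ and $t\in[k-1]$.
\begin{enumerate}
\item[(i)] $b'_u$ has the same law as $b_u$.
\item[(ii)] $\E|b'_u-b'_v|\ge\frac45\,\pE|b_u-b_v|$.
\item[(iii)] The covariance of the events $b'_u\le t$ and $b'_v\le t$ is at most $2\sum_{s}|c_{u,v}(s)|$ in absolute value.
\end{enumerate}
\end{theorem}

The main task is to prove (ii). Fix $u,v$ and let $\rho=\langle\hat z_u,\hat z_v\rangle$. The law of $(U_u,U_v)$ depends only on $\rho$, so we may define
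\[
\cut_\rho(p,q)=\Pr[\text{exactly one of }U_u\le p,\ U_v\le q\text{ holds}].
\]
Since $p(1-p)=h(p)(1-h(p))$, we have
\begin{equation}\label{eq:norms}
M_u:=\|z_u\|^2=\sum_t h(p_u(t)),\qquad
\rho\sqrt{M_uM_v}=\sum_tK(p_u(t),p_v(t))\,c_{u,v}(t).
\end{equation}

The correlation at a single threshold can be far from $\rho$. We therefore cannot compare the rounding with the system one threshold at a time. Instead we add correction terms whose sum over the thresholds is nonnegative. In the next statement, a pair of random bits has means $p,q$, covariance $c$, and probability $\delta$ of being different, and $K=K(p,q)$.

\begin{observation}\label{ob:scheme}
Item (ii) holds if for each $\rho\in[-1,1]$ there is a $\lambda\ge0$ such that every pair of bits satisfies
\begin{align}
\cut_\rho(p,q)&\ge\tfrac45\delta+\lambda\big(2Kc-\rho(h(p)+h(q))\big)&&\text{in case (a), }\rho\le0,\label{eq:a}\\
\cut_\rho(p,q)&\ge\tfrac45\delta+2\lambda\big(Kc-\rho\sqrt{h(p)h(q)}\big)&&\text{in case (b), }\rho>0.\label{eq:b}
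\end{align}
\end{observation}

\begin{proof}
Apply the inequality to $I_u(t),I_v(t)$ and sum over $t$. The distance between two labels is the number of thresholds that separate them. So the left sides sum to $\E|b'_u-b'_v|$, and the values $\delta$ sum to $\pE|b_u-b_v|$. By \eqref{eq:norms}, the brackets in \eqref{eq:a} sum to $-\rho(\sqrt{M_u}-\sqrt{M_v})^2\ge0$. Those in \eqref{eq:b} sum to $\rho\big(\sqrt{M_uM_v}-\sum_t\sqrt{h(p_u(t))h(p_v(t))}\big)$, which is nonnegative by Cauchy--Schwarz.
\end{proof}

\section{Notations and Preliminaries}\label{sec:prelim}

A uniformly random arrangement gives each pair expected distance $(n+1)/3$. This yields the following well-known bound.

\begin{fact}\label{fact:third}
$OPT(G)\ge nW/3$.
\end{fact}

Let $D\in[0,1]$ be the distance between $\varphi_u$ and $\varphi_v$ along the circle, divided by $\pi$. Let $F_\rho(s)=\Pr[D\le s]$. The next two lemmas contain everything we need about the rounding. Their proofs are in Appendix \ref{app:prelim}.

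\begin{lemma}\label{lem:F}
For $|\rho|<1$ the following hold.
\begin{enumerate}
\item[(F1)] $F_\rho$ is convex for $\rho\le0$ and concave for $\rho\ge0$. For $\rho\le0$, the derivative $F'_\rho$ is convex on $[0,\frac12]$.
\item[(F2)] $F_\rho(\frac12)=\frac{1+\rho}2$, $F'_\rho(\frac12)=1-\rho^2$, and $|F_\rho(s)-s|\le|\rho|$ for all $s$.
\item[(F3)] $\int_{1/2-m}^{1/2+m}F_\rho=m+\frac1\pi\arcsin(\rho\sin\pi m)$ for $0\le m\le\frac12$. In particular, $\E D=\frac1\pi\arccos\rho$.
\item[(F4)] $(1-r)(1-\frac47r)\le F'_{-r}(0)\le\frac{2(1-r)}{2+r}$ for $0\le r<1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:cut}
We have $\cut_\rho(p,q)=\cut_\rho(q,p)=\cut_\rho(1-p,1-q)$. If $p\le q$ and $p+q\le1$, then
\[
\cut_\rho(p,q)=q-p+\E\min\{(D-q+p)_+,\,2p\}=p+q-\int_{q-p}^{q+p}F_\rho(s)\,ds.
\]
\end{lemma}

\section{Analyzing the Rounding}\label{sec:analysis}

We begin with some reductions. Exchanging the two bits, or complementing both, changes no term of \eqref{eq:a} or \eqref{eq:b}. Using this and continuity, we assume
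\[
|\rho|<1,\qquad 0<p\le q,\qquad p+q\le1 .
\]
Then $h(p)=p\le h(q)$. Since $\delta=p+q-2pq-2c$, both inequalities are affine in $\delta$ once $p$ and $q$ are fixed. It is thus enough to check the two ends of the range of $\delta$:
\begin{itemize}
\item the \emph{upper end}, where $\delta=p+q$ and $c=-pq$;
\item the \emph{lower end}, where $\delta=q-p$ and $c=p(1-q)$.
\end{itemize}

\subsection{Analyzing Case (a): Negative Correlation}

\begin{proposition}\label{prop:a}
For $\rho=-r\le0$, inequality \eqref{eq:a} holds with $\lambda=\frac25$ if $r\le\frac12$, and with $\lambda=\frac1{5r}$ if $r\ge\frac12$.
\end{proposition}

\begin{proof}
The coefficient of $\delta$ on the right of \eqref{eq:a} is $\frac45-\lambda K\ge0$, so only the upper end matters. Write $F=F_{-r}$. By Lemma \ref{lem:cut} we must show
\begin{equation}\label{eq:star}
\Delta:=\int_{q-p}^{q+p}F\ \le\ \frac{p+q}5+2\lambda Kpq-\lambda r\,(p+h(q)).
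\end{equation}

\emph{Step 1: $q\le\frac12$.}
Put $s=p+q$. We have $K\ge\frac2{2-s}$ and $s\ge\frac{4pq}s$, and also $\lambda r\le\frac15$. So it suffices to show
\begin{equation}\label{eq:ratio}
\frac\Delta{2pq}\le\frac{2\lambda}{2-s}+\frac2s\Big(\frac15-\lambda r\Big).
\end{equation}
We will find a bound $\frac\Delta{2pq}\le B(r)$, where $B$ is convex, $B(0)=1$, and
\begin{equation}\label{eq:B}
rB(r)\le\frac2{5(2-s)}\qquad\text{for }r\ge\tfrac12.
\end{equation}
This gives \eqref{eq:ratio} for $r\ge\frac12$. On $[0,\frac12]$ the right side of \eqref{eq:ratio} is affine in $r$, so by convexity only $r=0$ remains. There we need $1\le\frac4{5(2-s)}+\frac2{5s}$. This is equivalent to $5s^2-8s+4\ge0$, which is true.

To find $B$, note that $2pq=\int_{q-p}^{s}x\,dx$. Hence $\frac\Delta{2pq}$ is the average of $F(x)/x$ over $[q-p,s]$ with weight $x$. By (F1), $F(x)/x$ is nondecreasing.

Suppose $s\le\frac12$. The average is at most $F(s)/s=\int_0^1F'(\tau s)\,d\tau$, which is convex in $s$ on $[0,\frac12]$ by (F1). Interpolating between $0$ and $\frac12$, and using (F4) and (F2), we may take
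\[
B(r)=(1-2s)\frac{2(1-r)}{2+r}+2s(1-r).
\]
For $r\ge\frac12$ we have $\frac{2r(1-r)}{2+r}\le\frac15$, because $(2r-1)(5r-2)\ge0$. Therefore
\[
rB(r)\le\frac{1-2s}5+\frac s2=\frac{2+s}{10}\le\frac2{5(2-s)}.
\]

Suppose $s>\frac12$ and put $m=s-\frac12$. Since $q-p=2q-s\le1-s$, the average is at most the corresponding average over $[1-s,s]$. By (F3) we may take
\[
B(r)=1-r\sigma,\qquad \sigma=\frac{\sin\pi m}{\pi m}=\int_0^1\cos(\pi m\tau)\,d\tau .
\]
Here $rB(r)\le\frac1{4\sigma}$, so \eqref{eq:B} follows from $\sigma\ge\frac58(\frac32-m)$. This last inequality holds at $m=0$, and at $m=\frac12$ because $\frac2\pi>\frac58$. It holds in between because $\sigma$ is concave there.

\emph{Step 2: $q=1-p$.}
Put
\[
\ell=1-2p,\qquad \nu=\lambda(1-r),\qquad f=F'(0),\qquad d=\int_0^1F=\frac{\arccos r}\pi .
\]
The right side of \eqref{eq:star} equals $\frac15+\nu(1-\ell)$. By convexity $F(x)\ge fx$, and so $\Delta\le d-f\ell^2/2$. Since $\nu\ell-f\ell^2/2\le\frac{\nu^2}{2f}$, by (F4) it is enough to prove
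\begin{equation}\label{eq:onevar}
d\le\frac15+\lambda(1-r)\Big(1-\frac\lambda{2(1-4r/7)}\Big).
\end{equation}

For $r\le\frac12$, convexity gives $\frac1{1-4r/7}\le1+\frac45r$. So the right side of \eqref{eq:onevar} is at least $0.52-0.384r+0.064r^2$. Also $d\le\frac12-\frac r\pi\le0.5-0.318r$. The difference of these bounds is $0.02-0.066r+0.064r^2$, which is positive because its discriminant is negative.

For $\frac12\le r\le1$ we have $r(1-\frac47r)\ge\frac5{14}$. So the right side of \eqref{eq:onevar} is at least
\[
\frac15+0.72\cdot\frac{1-r}{5r}=0.056+\frac{0.144}r .
\]
The function $d$ is concave in $r$, and its tangent at $r=\frac35$ gives
\[
d\le\frac{\arccos(3/5)+3/4}\pi-\frac{5r}{4\pi}\le0.534-0.397r .
\]
Finally, $0.397r+0.144/r\ge2\sqrt{0.397\cdot0.144}>0.478$. This proves \eqref{eq:onevar}.

\emph{Step 3: $\frac12\le q\le1-p$.}
Fix $p$. By (F1), $\Delta$ is convex in $q$. In this range $h(q)=1-q$ and $Kq=\sqrt{q/(1-p)}$, so the right side of \eqref{eq:star} is concave in $q$. Steps 1 and 2 cover the two endpoints, and the claim follows.
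\end{proof}

\subsection{Analyzing Case (b): Positive Correlation}

\begin{proposition}\label{prop:b}
For $\rho>0$, inequality \eqref{eq:b} holds with $\lambda=\frac12$ if $\rho\le\frac35$, and with $\lambda=\frac25(1+\rho)$ if $\rho>\frac35$.
\end{proposition}

\begin{proof}
Put $\ell=q-p$ and $T=\sqrt{h(p)h(q)}\ge p$. Write $\cut_\rho(p,q)=\ell+X$, so that $X=\int_{q-p}^{q+p}(1-F_\rho)$. By (F1), $1-F_\rho$ lies above its tangent at $\frac12$. By (F2) this gives
\begin{equation}\label{eq:tangent}
X\ge2p\Big(\frac{1-\rho}2+(1-\rho^2)\big(\tfrac12-q\big)\Big).
\end{equation}

\emph{The upper end.}
We use \eqref{eq:tangent} and $T\ge p$, and divide by $2p$. It then suffices to show
\begin{equation}\label{eq:upper}
\frac\ell{10p}+\frac{1-\rho}2+(1-\rho^2)\big(\tfrac12-q\big)+\lambda Kq+\lambda\rho\ \ge\ \frac45 .
\end{equation}
If $\rho>\frac35$, then $\lambda Kq\ge(1-\rho^2)q$. So the left side is at least $1-\frac{\rho+\rho^2}{10}\ge\frac45$.

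If $\rho\le\frac35$, then \eqref{eq:upper} reads
\[
\frac\ell{10p}+(1-\rho^2)\big(\tfrac12-q\big)+\frac{Kq}2\ \ge\ \frac3{10}.
\]
For $q\le\frac12$ we have $K\ge(1-q)^{-1/2}\ge1+\frac q2$, so the left side is at least $0.32-0.14q+0.25q^2>0.3$. For $q\ge\frac12$ the left side is smallest at $\rho=0$. There the inequality is $2pq\le\frac{p+q}5+Kpq$, which follows from \eqref{eq:star} with $r=0$.

\emph{The lower end.}
Put $\kappa=K\cdot(1-q)$. Then
\[
\kappa=\sqrt{\frac{1-q}{1-p}}\le1\quad\text{for }q\le\tfrac12,\qquad
\kappa=\frac{1-q}{\sqrt{q(1-p)}}\le2(1-q)\le1\quad\text{for }q\ge\tfrac12 .
\]
We must show
\begin{equation}\label{eq:lower}
\ell/5+X\ge2\lambda(p\kappa-\rho T).
\end{equation}

Let $\rho\le\frac35$. The right side is at most $p(\kappa-\rho)$. By \eqref{eq:tangent}, $X\ge p(1-\rho)$ for $q\le\frac12$, and $X\ge p(2-2q-\rho)$ for $q\ge\frac12$. In both cases \eqref{eq:lower} follows.

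Let $\rho>\frac35$. For $x,x'\in[0,1]$ we have $\min\{x,x'\}\ge xx'$. So Lemma \ref{lem:cut} gives $X\ge2p(\E D-\ell)$. Moreover,
\[
\E D=\frac{\arccos\rho}\pi\ge\frac{\sqrt{2(1-\rho)}}\pi\ge\frac25(1-\rho^2)=\lambda(1-\rho),
\]
where the second inequality uses $(1+\rho)\sqrt{1-\rho}\le1.1<\frac{5\sqrt2}{2\pi}$. Thus \eqref{eq:lower} follows from $\ell(2p-\frac15)\le2\lambda\big(p(1-\kappa)+\rho(T-p)\big)$. Both terms in the last bracket are nonnegative, so it is enough to prove
\begin{equation}\label{eq:last}
\ell\,(2p-0.2)\le1.28\,\big(p(1-\kappa)+0.6\,(T-p)\big).
\end{equation}
We again consider three ranges of $q$.
\begin{itemize}
\item If $q\le\frac12$, then $1-\kappa\ge\frac\ell{2(1-p)}\ge\frac{\ell(1+p)}2$ and $T-p=\frac{p\ell}{p+\sqrt{pq}}\ge p\ell$. So \eqref{eq:last} follows from $0.64p^2-0.592p+0.2\ge0$.
\item If $q=1-p$, then $1-\kappa=\frac\ell{1-p}\ge\ell(1+p)$. So \eqref{eq:last} follows from $1.28p^2-0.72p+0.2\ge0$.
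\item On $\frac12\le q\le1-p$, with $p$ fixed, $\kappa$ is convex in $q$ and $T=\sqrt{p(1-q)}$ is concave. The right side of \eqref{eq:last} is therefore concave and the left side is affine, so the endpoints suffice.
\end{itemize}
Both quadratics have negative discriminant, which completes the proof.
\end{proof}

\subsection{Putting it all Together}

\begin{proof}[Proof of Theorem \ref{thm:round}]
Each $U_u$ is uniform on $[0,1]$, and $b'_u\le t$ exactly when $U_u\le p_u(t)$. This gives (i). Item (ii) follows from Observation \ref{ob:scheme} and Propositions \ref{prop:a} and \ref{prop:b}.

For (iii), normalize $p=p_u(t)$ and $q=p_v(t)$ as at the start of this section. By Lemma \ref{lem:cut}, the covariance in question is
\[
\tfrac12\big(p+q-2pq-\cut_\rho(p,q)\big)=\tfrac12\int_{q-p}^{q+p}(F_\rho(s)-s)\,ds .
\]
By (F2), its absolute value is at most $|\rho|p\le|\rho|\sqrt{h(p)h(q)}\le|\rho|\sqrt{M_uM_v}$. By \eqref{eq:norms} and $K\le2$, this is at most $2\sum_s|c_{u,v}(s)|$.
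\end{proof}

\section{The Linear Arrangement Objective}\label{sec:la}

We now apply the framework to Max LA. The labels stand for $k$ consecutive blocks of the line. Item (i) of Theorem \ref{thm:round} gives the blocks the right expected sizes, and item (iii) will show that the sizes are concentrated.

\subsection{Defining the Algorithm}

Let $k=\lceil21/\epsilon\rceil$ and $R=k^8$. We assume $n\ge k(R+1)$, since smaller instances can be solved by enumeration.

\begin{definition}\label{def:sdp}
The \textbf{relaxation} has a probability distribution on $[k]^S$ for each $S\subseteq V$ with $|S|\le R+2$. These distributions must agree on common marginals, and we denote their probabilities by $\pP$. For each $S$ with $|S|\le R$, each event $\mathcal A$ that fixes the labels of $S$, and each $t\in[k-1]$, we require the following.
\begin{enumerate}
\item[(C1)] The matrix with entries $\pP[\mathcal A,\ b_u\le t,\ b_v\le t]$, for $u,v\in\{0\}\cup(V\setminus S)$, is positive semidefinite. Here $0$ is an extra index, and $b_0\le t$ is always true.
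\item[(C2)] $\big|\sum_{u\in V}\pP[\mathcal A,\ b_u\le t]-\frac{tn}k\pP[\mathcal A]\big|\le(R+1)\pP[\mathcal A]$.
\end{enumerate}
The objective is to maximize $\sum_{\{u,v\}}w_{u,v}\pE|b_u-b_v|$.
\end{definition}

If $\pP[\mathcal A]>0$, conditioning on $\mathcal A$ gives a pairwise system. This system is positive. Indeed, up to scaling and to zero rows and columns for $S$, its covariance matrices are Schur complements of the matrices in (C1).

\begin{algorithm}[H]
\caption{Linear Arrangement Algorithm ($ALG$)}
Find a feasible solution of the relaxation whose value is within $W$ of the maximum.\;
Draw $j$ uniformly from $\{0,\dots,R-1\}$, and draw $v_1,\dots,v_j\in V$ uniformly and independently.\;
Sample the labels of $v_1,\dots,v_j$ from their local distribution, and condition on them.\;
Apply $ROUND$ to the resulting pairwise system, obtaining labels $b'$.\;
Return the vertices sorted by $b'$, breaking ties arbitrarily.
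\end{algorithm}

\subsection{Analyzing the Approximation Ratio of $ALG$}

The first lemma is the usual correlation-reduction argument of \cite{BRS,RT}. Its proof is in Appendix \ref{app:la}.

\begin{lemma}\label{lem:cond}
The conditioned system satisfies $\E\big[\frac1{n^2}\sum_{u,v\in V}\sum_tc_{u,v}(t)^2\big]\le\frac k{16R}$.
\end{lemma}

\begin{lemma}\label{lem:balance}
Let $N_t=|\{u:b'_u\le t\}|$ and $\xi=\max_{0\le t\le k}|N_t/n-t/k|$. Then $\E\xi\le2/k$.
\end{lemma}

\begin{proof}
Fix the outcome of the conditioning, and let $t\in[k-1]$. By item (i) and (C2), the mean of $N_t/n$ is within $(R+1)/n\le1/k$ of $t/k$. By item (iii), its variance is at most $\frac2{n^2}\sum_{u,v}\sum_s|c_{u,v}(s)|$.

Now average over the conditioning. By Cauchy--Schwarz and Lemma \ref{lem:cond}, the expected variance is at most $2\sqrt{k\cdot\frac k{16R}}=\frac1{2k^3}$. Summing over $t$, the largest squared deviation of an $N_t/n$ from its conditional mean has expectation at most $1/k^2$. So the largest deviation has expectation at most $1/k$.
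\end{proof}

\begin{theorem}\label{thm:main}
For every $G$ with nonnegative weights, $\E[ALG(G)]\ge(\frac45-\epsilon)\,OPT(G)$.
\end{theorem}

\begin{proof}
Let $y^*$ be an optimal arrangement. The deterministic labeling $b_u=\lceil ky^*_u/n\rceil$ is feasible for the relaxation, and it satisfies $|b_u-b_v|\ge\frac kn|y^*_u-y^*_v|-1$. Hence the solution found by $ALG$ has value at least $\frac knOPT(G)-2W$. Conditioning preserves this value in expectation. By item (ii),
\[
\E\sum_{\{u,v\}}w_{u,v}|b'_u-b'_v|\ge\frac45\Big(\frac knOPT(G)-2W\Big).
\]

In the returned arrangement $y$, a vertex with label $t$ has its position in $(N_{t-1},N_t]$. So every pair satisfies
\[
|y_u-y_v|\ge\frac nk\big(|b'_u-b'_v|-1\big)-2n\xi .
\]
We sum with weights $w_{u,v}$, and apply Lemma \ref{lem:balance} and then Fact \ref{fact:third}:
\[
\E[ALG(G)]\ge\frac45OPT(G)-\frac{7nW}k\ge\Big(\frac45-\frac{21}k\Big)OPT(G).\qedhere
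\]
\end{proof}

No arrangement has value above $OPT(G)$. By Markov's inequality, the best of $O(\epsilon^{-1}\log n)$ independent runs therefore has ratio $\frac45-2\epsilon$ with high probability.

\subsection{Analyzing the Running Time of $ALG$}

\begin{proposition}
For every fixed $\epsilon>0$, $ALG$ runs in polynomial time.
\end{proposition}

\begin{proof}
The relaxation is a bounded semidefinite program of size $n^{O(R)}$. Independent uniform labels satisfy its linear equations. They also satisfy nonnegativity, (C1) and (C2) with slack at least $n^{-O(R)}$. The ellipsoid method \cite{GLS} therefore finds an exactly feasible solution of the required value in polynomial time.

The remaining steps are sampling, matrix factorization and sorting. As is customary, we described $ROUND$ in real arithmetic. Each $U_u$ is uniform and is compared with only $k-1$ numbers. Polynomially many bits of precision thus change the output distribution by an exponentially small amount.
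\end{proof}

\subsection{Hardness}

The following reduction is essentially that of \cite{GJS}.

\begin{proposition}\label{prop:hard}
An $\alpha$-approximation for Max LA yields an $\alpha(1-\frac1n)$-approximation for Max Cut on $n$ vertices.
\end{proposition}

\begin{proof}
Let $C$ be the value of a maximum cut. Add isolated vertices until there are $N=n^2$ in total. Placing the two sides of a maximum cut at the two ends of the line gives value at least $(N-n)C$. Conversely, the value of any arrangement is the sum of its $N-1$ prefix cuts. The best prefix of an $\alpha$-approximate arrangement thus cuts weight at least $\alpha(N-n)C/N$.
\end{proof}

It is NP-hard to approximate Max Cut within any constant above $16/17$ \cite{Has,TSSW}. Under the Unique Games Conjecture, the same is true of any constant above $\alpha_{GW}\approx0.8786$ \cite{KKMO,MOO}. Both statements therefore hold for Max LA. In particular, the approximation scheme of \cite{AV} cannot extend to arbitrary weights unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

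\appendix

\section{Deferred Proofs of Section \ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma \ref{lem:F}]
The projections of $\hat z_u$ and $\hat z_v$ are standard planar Gaussians, with correlation $\rho$ in each coordinate. In terms of their radii $\alpha,\beta$ and angles $\varphi,\varphi'$, their joint density is
\[
\frac{\alpha\beta}{4\pi^2(1-\rho^2)}\exp\Big(-\frac{\alpha^2+\beta^2-2\rho\alpha\beta\cos(\varphi-\varphi')}{2(1-\rho^2)}\Big).
\]
Substitute $\alpha=\sqrt x\,e^{\tau/2}$ and $\beta=\sqrt x\,e^{-\tau/2}$, so that $d\alpha\,d\beta=\frac12\,dx\,d\tau$. Integrating over $x>0$ and $\tau\in\mathbb R$, and passing from the angles to $D$, gives
\begin{equation}\label{eq:density}
F'_\rho(s)=(1-\rho^2)\int_0^\infty\frac{d\tau}{(\cosh\tau-\rho\cos\pi s)^2}.
\end{equation}
Consider the function
\[
A(x)=\int_0^\infty\frac{d\tau}{\cosh\tau+x}=\frac{\arccos x}{\sqrt{1-x^2}} .
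\]
It satisfies $(1-x^2)A'(x)=xA(x)-1$. Equation \eqref{eq:density} says that $F'_\rho(s)=-(1-\rho^2)A'(-\rho\cos\pi s)$. Differentiation now verifies the formula
\begin{equation}\label{eq:cdf}
F_\rho(s)=s+\frac{\rho\sin\pi s}\pi\,A(-\rho\cos\pi s),
\end{equation}
which is equivalent to the one in \cite{GW04}.

(F1) The integrand in \eqref{eq:density} is nondecreasing in $s$ for $\rho\le0$, and nonincreasing for $\rho\ge0$. For $\rho\le0$ it is a convex nonincreasing function of $\cos\pi s$, and $\cos\pi s$ is concave on $[0,\frac12]$. Hence the integrand is convex in $s$ there.

(F2) The values at $\frac12$ follow from $A(0)=\frac\pi2$ and $A'(0)=-1$. The last claim follows from \eqref{eq:cdf}, since $\sin\pi s\le\sqrt{1-\rho^2\cos^2\pi s}$ and $\arccos\le\pi$.

(F3) We have $A(x)+A(-x)=\pi/\sqrt{1-x^2}$. So \eqref{eq:cdf} gives
\[
F_\rho(\tfrac12+m)+F_\rho(\tfrac12-m)=1+\frac{\rho\cos\pi m}{\sqrt{1-\rho^2\sin^2\pi m}} .
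\]
Integrate in $m$. The value of $\E D=1-\int_0^1F_\rho$ comes from the case $m=\frac12$.

(F4) We have $F'_{-r}(0)=1-rA(r)$. The integral form shows that $A$ is convex, with $A(0)=\frac\pi2$ and $A(1)=1$. Hence $A(r)\le\frac\pi2-(\frac\pi2-1)r$, and
\[
F'_{-r}(0)\ge(1-r)\big(1-(\tfrac\pi2-1)r\big)\ge(1-r)(1-\tfrac47r).
\]
The upper bound follows from $A(r)\ge\frac3{2+r}$. With $r=\cos\theta$, this is the classical Cusa--Huygens inequality $\theta\ge\frac{3\sin\theta}{2+\cos\theta}$. It holds because the difference of its two sides vanishes at $0$ and has derivative $\big(\frac{1-\cos\theta}{2+\cos\theta}\big)^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
The law of $(U_u,U_v)$ is symmetric. Negating $g_1$ and $g_2$ replaces each $U$ by $1-U$. This proves the first claim.

The law of $(\varphi_u,\varphi_v)$ is invariant under a common rotation. So, given the difference of the two angles, $\varphi_u$ is uniform. Scale the circle to have length $1$. The events $U_u\le p$ and $U_v\le q$ then say that a uniform point lies in two arcs, of lengths $p$ and $q$, whose centers are at distance $D/2$. When $p\le q$ and $p+q\le1$, these arcs overlap in length $\min\{p,\frac12(p+q-D)_+\}$. Their symmetric difference therefore has length
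\[
\min\{\max\{D,\,q-p\},\ p+q\}.
\]
Taking expectations gives both formulas.
\end{proof}

\section{Deferred Proofs of Section \ref{sec:la}}\label{app:la}

\begin{proof}[Proof of Lemma \ref{lem:cond}]
For $0\le j\le R$, let $\Pi_j$ be the expected value of $\frac1n\sum_u\sum_t\Var(I_u(t))$ after conditioning on the labels of $j$ random vertices. Then $0\le\Pi_j\le k/4$.

Fix the first $j<R$ vertices and their labels. For any $u$ and $v$, the pair $(b_u,b_v)$ has a true conditional distribution. Revealing $b_v$ lowers the variance of $I_u(t)$, in expectation, by $\Var(\pE[I_u(t)\mid b_v])$. Since $I_v(t)$ is a function of $b_v$, Cauchy--Schwarz gives
\[
c_{u,v}(t)^2=\Cov\big(\pE[I_u(t)\mid b_v],\,I_v(t)\big)^2\le\tfrac14\Var\big(\pE[I_u(t)\mid b_v]\big).
\]
Average over $u$, $v$ and the first $j$ choices, and sum over $t$. This shows that after $j$ steps the quantity in the lemma is at most $\frac14(\Pi_j-\Pi_{j+1})$. The average of this bound over $j\in\{0,\dots,R-1\}$ is at most $\frac k{16R}$.
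\end{proof}

\end{document}
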